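# Theory for Growing Spin-Polarized Quantum Well Oscillations in Nonlinear Magneto-Optics due to Electron-Hole Echoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-thickness second-harmonic response of a centrosymmetric tight-binding overlayer with spin-dependent interface reflection, keeping all dipole matrix elements and the whole two-dimensional Brillouin zone. Certain doubly resonant transitions at nonzero in-plane wave vector produce quantum well oscillations that *grow* with thickness, up to the electron-hole coherence length. The growth follows the square root of the thickness for isolated transitions and is linear for a ring of transitions. Periods, amplitudes and spin dependence are given explicitly, with error bounds uniform in temperature. The zone-center contributions, and the entire size effect of linear optics, are at most polylogarithmic. A three-band metal is solved in closed form.

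---

Magnetization-induced second-harmonic generation (SHG) has become a standard probe of buried magnetic interfaces, because a centrosymmetric bulk gives no electric dipole signal. Nevertheless, the nonlinear magneto-optical Kerr effect (NOLIMOKE) oscillates strongly with the thickness of a nonmagnetic overlayer [1–3]. Interface moments alone do not explain this [4]. Luce, Hübner, and Bennemann [5] traced the oscillations to transitions into quantum well states (QWS) and obtained periods of 6–7 and 11 monolayers for Cu/Fe/Cu(001). They used constant matrix elements, normalized the yield by the layer number, and kept only the in-plane wave vector $\mathbf q=0$. They left open whether other $\mathbf q$ matter. The parity of the QWS was later invoked to explain the doubled period [3,6], and the linear Kerr oscillations were related to spin-dependent reflection [7]. More recent work on SHG from metal films includes numerical calculations with true matrix elements [8] and a phenomenological double-resonance model [9]. To our knowledge, no thickness law for the SHG oscillations has been derived with both the matrix elements and the $\mathbf q$ integration included.

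In this Letter we derive such a law for any number of bands. It shows that contributions from $\mathbf q\neq0$ can exceed those from $\mathbf q=0$ by an unbounded factor. It also shows that the dipole SHG of a coherent film need not stay of the size of an interface term. We use Poisson summation and stationary phase, as in the theory of interlayer exchange coupling [10].

A trajectory picture explains the effect. Let $\epsilon_a(\mathbf k)$ be the bulk bands, with $\mathbf k=(k,\mathbf q)$, and write $\epsilon_{ba}=\epsilon_b-\epsilon_a$. One photon creates a hole in band $a$ and an electron in band $b$. They separate with velocity $\nabla\epsilon_{ba}$. The interfaces reverse only the normal motion, so in linear optics a pair that separates laterally never recombines. In SHG the second photon can lift the electron to a band $c$ and reverse the lateral separation. The pair then meets again after one relative round trip through a film of width $L$, provided that

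$$
\epsilon_{ba}=\epsilon_{cb}=\omega,\qquad
\tau_1\nabla\epsilon_{ba}+\tau_2\nabla\epsilon_{cb}=\hat{\mathbf z},\qquad \tau_1,\tau_2>0 . \tag{1}
$$

The two stages last $2L(\tau_1-\tau_2)$ and $2L\tau_2$. For $\tau_2>\tau_1$ the photons act in the opposite order. We call a solution of Eq. (1) an *echo point*. Recombination conditions of this kind, without the round trip, are known from scattering theory [11] and resonant Raman scattering [12]. Double resonance itself is a familiar way to enhance SHG [13].

To make this quantitative we take layers $l=1,\dots,N$ and put $L=N+1$. The lattice constants, the charge, $\hbar$ and $k_B$ are unity. Each of the finitely many bands $\epsilon_a$ is a polynomial in $\cos k$, with coefficients that are smooth, periodic and even in $\mathbf q$. The film Hamiltonian $H$ is diagonal in band and in spin $\sigma=\pm1$. It is obtained by replacing $\cos k$ with the operator

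$$
\psi(l)\mapsto\tfrac12[\psi(l-1)+\psi(l+1)],\qquad \psi(0)=u_{a\sigma}\psi(1),\quad \psi(L)=u'_{a\sigma}\psi(N).
$$

The interface parameters $u,u'\in(-1,1)$ may depend smoothly on $\mathbf q$. Reversing the magnetization $\mathbf M$ exchanges their two spin values. Suppressing $\sigma$, we define the reflection phases

$$
\phi_a=-\arg(1-u_ae^{ik}),\qquad \phi'_a=-\arg(1-u'_ae^{ik}),\qquad \theta_a=\phi_a+\phi_a' .
$$

We call an operator *local* if it is smooth in $\mathbf q$, has finite range in $l$, and is translation invariant apart from fixed corrections at the interfaces. Its bulk Bloch matrix is written $O_{ba}(\mathbf k)$. The dipole operator is the lattice position plus an arbitrary local Hermitian operator $\mathbf d$. The latter conserves $\sigma$ but may depend on it through spin-orbit coupling. The bulk is centrosymmetric: $\mathbf d_{ba}(-\mathbf k)=-\pi_a\pi_b\,\mathbf d_{ba}(\mathbf k)$, with orbital parities $\pi_a=\pm1$.

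Let $X$ and $Y$ be the dipole components along the driving field and the detected polarization. The perturbation is $-Xe^{-i\Omega t}$, where $\Omega=\omega+i\eta$, $\omega>0$, and $\eta$ is the broadening. Let $f$ be the Fermi function at temperature $T$ and chemical potential $\mu$. Put $\mathcal L=[H,\cdot\,]$, $B=[H,X]$, $A=[Y,H]$, and

$$
\rho_0=f(H),\quad \rho_1=(\Omega-\mathcal L)^{-1}[B,\rho_0],\quad
\rho_2=(2\Omega-\mathcal L)^{-1}\big([B,\rho_1]+\tfrac12[[B,X],\rho_0]\big).
$$

Substitution in the Liouville equation shows that the first-order density matrix is $-\Omega^{-1}([X,\rho_0]+\rho_1)$. The second-order one is $\Omega^{-2}(\frac12[X,[X,\rho_0]]+[X,\rho_1]+\rho_2)$. Computing the polarization from its time derivative gives the SHG susceptibility per unit area,

$$
\chi=\frac1{2\Omega^3}\operatorname{Tr}\,(A\rho_2+A'\rho_1+A''\rho_0). \tag{2}
$$

Here $A'=[A,X]+\Omega[Y,X]$ and $A''=\frac12[[A,X],X]+\Omega[[Y,X],X]$. The trace includes $\sum_\sigma\int d^2q/(2\pi)^2$. Equation (2) contains all intraband and interband processes, and all its vertices are local.

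As in the theory of interlayer coupling, accidental degeneracies must be excluded. For any three bands, not necessarily distinct, define at common $\mathbf q$ the detunings

$$
g_1=\omega-\epsilon_b(k_2)+\epsilon_a(k_1),\qquad g_2=\omega-\epsilon_c(k_3)+\epsilon_b(k_2),\qquad g_3=g_1+g_2 .
$$

We assume the following.

**(A)** Each $g_i$ has nonzero gradient where it vanishes, and $\nabla g_1,\nabla g_2$ are independent where both vanish. This holds for free $k_1,k_2,k_3$, and also when two or all three are set equal. For vertical transitions, $k_i=k$, single resonances therefore form surfaces in the bulk zone and double resonances form closed curves.

**(B)** On these surfaces and curves the critical points of $k$ are nondegenerate, except that $k$ may be constant on a whole curve. At a critical point on a curve, the vector equation in (1) has a unique real solution. We require $\tau_1\tau_2(\tau_1-\tau_2)\ne0$ there.

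**(C)** The energy $\mu$ is a regular value of each band on the zone and on these surfaces and curves. No band has energy $\mu$ at a critical point named in (B).

The echo points are then isolated or form rings of constant $k$. None lies at $\mathbf q=0$, since both gradients are along $\hat{\mathbf z}$ there, which (A) forbids.

To express the amplitudes we unfold the film by repeated reflection, using a coordinate $\xi$ in units of $L$. Let $\Phi_a(\xi)$ be the step function that equals $\phi_a$ on $(0,1)$ and jumps by $2\phi_a$ at even integers and by $2\phi'_a$ at odd integers. Define

$$
\tilde O_{ba}(\xi)=O_{ba}\big(k\operatorname{sgn}\sin\pi\xi,\ \mathbf q\big)\,e^{-i[\Phi_b(\xi)-\Phi_a(\xi)]}.
$$

At an echo point, with $v_a=\partial_k\epsilon_a$, put

$$
F_m=\frac{e^{2im\theta_b}}2\int_{-1}^1 d\xi\;\tilde Y_{ac}(\xi)\,\tilde X_{cb}(\xi-2m\tau_2v_c)\,\tilde X_{ba}(\xi-2m\tau_1v_a), \tag{3}
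$$

$$
\zeta=e^{2iLk-2\eta L(\tau_1+\tau_2)},\qquad J=|\nabla\epsilon_{ba}\times\nabla\epsilon_{cb}| .
$$

Let $\nu=f(\epsilon_a)-f(\epsilon_b)$ if $\tau_1>\tau_2$, and $\nu=f(\epsilon_c)-f(\epsilon_b)$ otherwise. Let $y$ be arc length on the double-resonance curve, and $k''=d^2k/dy^2$.

Our main result is the following. *Assume (A)–(C) and fix $\gamma>0$. If all echo points $P$ are isolated, then as $L\to\infty$, uniformly for $\gamma/L\le\eta\le1$ and $T\ge0$,*

$$
\boxed{\;\chi=-\sqrt{\frac L\pi}\;\sum_P\frac{\nu\,e^{i(\pi/4)\operatorname{sgn}k''}}{J\,|k''|^{1/2}}\sum_{m=1}^\infty\frac{F_m\,\zeta^m}{\sqrt m}+O(\ln^5L).\;} \tag{4}
$$

*The sum over $P$ covers both spins, all band triples and the full bulk zone. Each ring of echo points adds*

$$
-\frac L\pi\oint\frac{\nu\,dy}{J}\sum_{m=1}^\infty F_m\,\zeta^m+O(\sqrt L\,\ln L). \tag{5}
$$

The period is thus $\pi/|k|$ at the echo point, up to aliasing by the integer layer number. The fundamental has the envelope $\sqrt L\,e^{-L/\ell}$, with coherence length $\ell=[2\eta(\tau_1+\tau_2)]^{-1}$. For a ring, $\sqrt L$ is replaced by $L$. The magnetization enters only through the phases in Eq. (3). We prove Eqs. (4) and (5) in five steps. Below, $C$ and $C'$ denote positive constants independent of $L$, $\eta$ and $T$.

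(i) We first determine the matrix elements. For large $L$ the equation $LK+\theta_a(K)=\pi n$ has a unique solution $K_a$, which is odd in $n$ and smooth in $\pi n/L$. The $N$ normalized QWS of band $a$ have energies $\epsilon_a(K_a)$ and are

$$
\psi_{an}=\frac{e_{a,n}-e_{a,-n}}{i\sqrt2},\qquad e_{a,n}(l)=\frac{e^{i(K_al+\phi_a)}}{\sqrt{L+\partial_k\theta_a}},\qquad n=1,\dots,N .
$$

We extend $n$ to all integers modulo $2L$, with $\psi_{a0}=\psi_{aL}=0$. For a local operator,

$$
\langle\psi_{bn'}|O|\psi_{an}\rangle=M^O(n',n)-M^O(-n',n),
$$

where $M^O(n',n)=\frac12[\langle e_{b,n'}|O|e_{a,n}\rangle+\langle e_{b,-n'}|O|e_{a,-n}\rangle]$.

Write $n'=n+j$ with $|j|\le L$, and $Q=K_b-K_a$. Then $LQ=\pi j-\theta_b+\theta_a$. Summing the geometric series over the layers gives

$$
\langle e_{b,n'}|O|e_{a,n}\rangle=O_{ba}(K_a)\,e^{-i(\phi_b-\phi_a)}\frac{iQ}{1-e^{-iQ}}\int_0^1e^{-iLQ\xi}d\xi+O(1/L).
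$$

The remainder comes from the normalization and from finitely many interface layers. At the far interface $e^{i(K_aL+\phi_a)}=(-1)^ne^{-i\phi_a'}$, so the alternating parity of the QWS enters only through $(-1)^j$. At fixed $j$, all terms are therefore smooth periodic functions of $\mathbf k=(\pi n/L,\mathbf q)$.

Put $\langle j\rangle=1+|j|$ and $\theta_{ba}=\theta_b-\theta_a$. The integral is $O(1/\langle j\rangle)$, and both wave vectors differ from $k$ by $O(\langle j\rangle/L)$. Hence

$$
M^O(n+j,n)=\hat O_{ba}(j)+O(1/L),\qquad
\hat O_{ba}(j)=\frac12\int_{-1}^1e^{-i(\pi j-\theta_{ba})\xi}\,\tilde O_{ba}(\xi)\,d\xi=O(1/\langle j\rangle). \tag{6}
$$

These estimates also hold for any fixed number of $\mathbf k$ derivatives.

The three-vertex part of the trace in Eq. (2) is a sum over states $(a,n_1)$, $(b,n_2)$, $(c,n_3)$, with energies $E_i$ and occupations $f_i$. Using $\psi_{a,-n}=-\psi_{an}$, we can write it for each spin and band triple as

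$$
\begin{aligned}
\frac12\int\!\frac{d^2q}{(2\pi)^2}\sum_{n_i\bmod 2L}&\frac{[M^A(n_1,n_3)-M^A(-n_1,n_3)]\,M^B(n_3,n_2)\,M^B(n_2,n_1)}{2\Omega-E_3+E_1}\\
&\times\left[\frac{f_1-f_2}{\Omega-E_2+E_1}+\frac{f_3-f_2}{\Omega-E_3+E_2}\right].
\end{aligned}\tag{7}
$$

The other parts have the same form, with fewer vertices and at most one denominator. All estimates below apply to them as well.

(ii) We next bound the nonvertical transitions. Put $j_1=n_2-n_1$, $j_2=n_3-n_2$ and $|j|=|j_1|+|j_2|$, and fix a small $\delta>0$. Consider all terms containing $M^A(-n_1,n_3)$, and those containing $M^A(n_1,n_3)$ with $|j|>\delta L$.

Since $\eta\ge\gamma/L$, the modulus of a denominator changes by a bounded factor when a wave vector moves by $O(1/L)$. By Eq. (6), the absolute sum of these terms is therefore bounded by integrals

$$
C\int dk_1\,dk_2\,dk_3\,d^2q\;\prod_{i=1}^5\frac1{|h_i|+1/L}. \tag{8}
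$$

The $h_i$ are two detunings and the combinations $k_2-k_1$, $k_3-k_2$ and $k_3\pm k_1$, taken modulo $2\pi$. For the lower sign, a neighborhood of $k_1=k_2=k_3$ is excluded.

At each point of the domain, those $h_i$ that vanish have independent gradients. If at most two of the wave vector combinations vanish, this follows from (A), because the detunings are even in each $k_i$. All three vanish only for the upper sign, at $k_1=k_2=k_3\in\{0,\pi\}$. There the three combinations are independent, and the vanishing detunings have purely in-plane gradients, which are independent by (A). We may thus use the vanishing $h_i$ as local coordinates. Each gives one logarithm, so expression (8) is $O(\ln^5L)$.

(iii) In the remaining terms we sum over $n_2$ at fixed $j=(j_1,j_2)$ by Poisson's formula. Each of the four Fermi functions in Eq. (7) gives a term

$$
\pm L\sum_{|j|\le\delta L}\;\sum_{m=-\infty}^{\infty}\int\frac{d^3k}{(2\pi)^3}\,\frac{w_j\,f(E)\,e^{2imLk}}{(D_1+i\eta_1)(D_2+i\eta_2)},\qquad \eta_1=\eta,\quad\eta_2=2\eta . \tag{9}
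$$

Here $w_j=M^AM^BM^B$, and $D_1,D_2$ are the exact real detunings of the levels. Put

$$
\varepsilon_j=(1+|j|)/L,\qquad p_j=[\langle j_1\rangle\langle j_2\rangle\langle j_1+j_2\rangle]^{-1}.
$$

The functions $D_i$ and $E$ differ from their vertical bulk values by $O(\varepsilon_j)$, together with their derivatives. For small $\delta$ the transversality in (A) and (C) therefore persists, and so do the nondegenerate critical points in (B). Equation (6) gives

$$
w_j=w_j^0+O(p_j\varepsilon_j),\qquad w_j^0=\hat A_{ac}(-j_1-j_2)\hat B_{cb}(j_2)\hat B_{ba}(j_1)=O(p_j).
$$

In a shell $R\le|j|<2R$, at least two of the three brackets in $p_j$ are of order $R$. The shell thus has weight $O(R^{-1}\ln 2R)$. It follows that $\sum p_j<\infty$ and

$$
\sum_{|j|\le\delta L}p_j\varepsilon_j+\sum_{|j|>\delta L}p_j=O\Big(\frac{\ln^2L}L\Big),\qquad
\sum_jp_j\min(1,L\varepsilon_j^2)=O\Big(\frac{\ln L}{\sqrt L}\Big). \tag{10}
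$$

If $T<1/L$, we replace $T$ by $1/L$ before applying Poisson's formula. This changes $f$ by at most $e^{-L|E-\mu|}\le(1+L|E-\mu|)^{-1}$. By (C) and the argument of step (ii), the cost is $O(\ln^3L)$. The change of $\nu$ is exponentially small. We may therefore assume $\int(|f'|+|f''|)\,dE\le CL$.

(iv) The term $m=0$ is small by inversion symmetry. Cover the zone by finitely many small patches, with a smooth partition of unity. In each patch use as coordinates those of $D_1$, $D_2$, $E-\mu$ whose bulk values vanish at its center. Use the corresponding bulk coordinates for the integral with $w_j^0$ and bulk energies. The singular factors of the two integrals then coincide, and the remaining factors differ by $O(p_j\varepsilon_j)$. The integrals thus differ by $O(p_j\varepsilon_j\ln^2L)$.

By Eq. (10), passing to the bulk quantities and extending the sum to all $j$ costs $O(\ln^4L)$. The convolution theorem then gives

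$$
\sum_jw_j^0=\tfrac12[\Pi(k,\mathbf q)+\Pi(-k,\mathbf q)],\qquad \Pi=A_{ac}B_{cb}B_{ba}.
$$

Now $\Pi(-\mathbf k)=-\Pi(\mathbf k)$, while the bulk energies are even in $k$ and in $\mathbf q$. The integral therefore vanishes. The other vertex products in Eq. (2) also contain three dipole operators and vanish in the same way.

(v) It remains to evaluate $m\ne0$. The symmetry $(k,j)\to(-k,-j)$ shows that $m$ and $-m$ contribute equally. We take $m>0$ and put $\lambda=2mL$. In a given patch let $D$ denote the $r\le2$ resonant detunings, and complete them to coordinates $(D,y)$. Nonresonant denominators are absorbed into the amplitude.

If the center of the patch is not a critical point of $k$ on the resonance set, we can choose $k$ as one of the coordinates $y$. This includes the case $r=0$. Two integrations by parts in $k$ at fixed $D$, together with (C), bound the integral by $Cp_j\lambda^{-2}L\ln^2L$. These patches contribute $O(\ln^2L)$ to Eq. (9). They contain the entire Fermi surface.

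At a critical point, the derivatives of $f$ are bounded uniformly in $T$, by (C). All components of $s^*=-\partial k/\partial D$ are nonzero. For $r=1$ this follows from $\nabla k\neq0$. For $r=2$ it follows from (B), because the bulk values for the two fractions in Eq. (7) are

$$
s^*=(\tau_1-\tau_2,\ \tau_2)\quad\text{and}\quad s^*=(\tau_2-\tau_1,\ \tau_1). \tag{11}
$$

For any smooth amplitude $w$ supported in the patch,

$$
\int\frac{w\,e^{i\lambda k}\,d^rD}{\prod_i(D_i+i\eta_i)}=(-i\lambda)^r\int_{s_i>0}d^rs\;e^{-\lambda\sum_i\eta_is_i}\int d^rD\;w\,e^{i\lambda(k+s\cdot D)} .
$$

Choose the patch so small that $s^*$ stays well inside a closed ball that avoids the coordinate hyperplanes. Separate this ball by a smooth cutoff in $s$. Outside it, integration by parts in $D$ gives arbitrary powers of $[\lambda(1+|s|)]^{-1}$.

The ball lies in the domain of integration only if all $s_i^*>0$. In that case the phase has one stationary point, $D=0$ and $s=s^*$. Its Hessian in $(D,s)$ has determinant of modulus one and signature zero. The damping factor and its $s$ derivatives are $O(e^{-C'\lambda\eta})$ on the ball. Stationary phase [14] then gives

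$$
(-2\pi i)^r\Big[w\,e^{i\lambda k-\lambda\sum_i\eta_is_i^*}\Big]_{D=0}+O\big(\lambda^{-1}e^{-C'\lambda\eta}+\lambda^{-2}\big). \tag{12}
$$

If some $s_i^*<0$, only the error term is present. Since $\lambda\eta\ge2m\gamma$, the errors sum to $O(1)$ in Eq. (9).

For $r=1$, the remaining integral over $y$ is two-dimensional with a nondegenerate phase. It supplies a factor $\lambda^{-1}$, so single resonances contribute $O(1)$.

For $r=2$, Eq. (11) shows that exactly the echo points survive. Each does so in exactly one of the two fractions, which gives the factor $\nu$. In both cases $\sum_i\eta_is_i^*=\eta(\tau_1+\tau_2)$, and the volume element on the curve is $d^2D\,dy/J$.

We must still keep the level shifts in the phase. With errors $O(\varepsilon_j^2)$, the quantization condition gives

$$
E_1=\epsilon_a-\frac{v_a(\pi j_1+\theta_a)}L,\qquad E_2=\epsilon_b-\frac{v_b\theta_b}L,\qquad E_3=\epsilon_c+\frac{v_c(\pi j_2-\theta_c)}L .
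$$

The resulting changes $\delta g_i$ of the detunings shift the critical value of $k$ by $\tau_1\delta g_1+\tau_2\delta g_2+O(\varepsilon_j^2)$. On a ring this holds at each $y$. The normal component of Eq. (1) reads $(\tau_1-\tau_2)v_b=1+\tau_1v_a-\tau_2v_c$. The phase is therefore

$$
2mLk+2m\big[\theta_b-\tau_1v_a(\pi j_1-\theta_{ba})-\tau_2v_c(\pi j_2-\theta_{cb})\big]+O(mL\varepsilon_j^2). \tag{13}
$$

At an isolated echo point the $y$ integral supplies the factor $[\pi/(mL|k''|)]^{1/2}e^{i(\pi/4)\operatorname{sgn}k''}$, with a correction smaller by $\lambda^{-1}$. On a ring we retain the integral.

We now drop the last term of Eq. (13), use the bulk values in the amplitudes, and extend the sum to all $j$. Apart from the prefactor $\sqrt L$ or $L$, each term changes by at most $Cp_j\min(1,L\varepsilon_j^2)e^{-C'm}$. By Eq. (10), the total error is $O(\ln L)$ for a point and $O(\sqrt L\ln L)$ for a ring.

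The sum over $j$ can now be done exactly. The function $e^{i\theta_{ba}\xi}\tilde B_{ba}(\xi)$ has period 2. Hence $\hat B_{ba}(j_1)\,e^{-2im\tau_1v_a(\pi j_1-\theta_{ba})}$ is the Fourier coefficient of $e^{i\theta_{ba}\xi}\tilde B_{ba}(\xi-2m\tau_1v_a)$, and likewise for $\hat B_{cb}$. Since $\theta_{ac}+\theta_{cb}+\theta_{ba}=0$, the convolution theorem gives Eq. (3) with $A,B,B$ in place of $Y,X,X$.

On resonance $A_{ac}B_{cb}B_{ba}=2\omega^3Y_{ac}X_{cb}X_{ba}$. This cancels the prefactor in Eq. (2), with an error $O(\eta Le^{-C'\eta L})=O(1)$. The numerical factor is $2L(-2\pi i)^2/(2\pi)^3=-L/\pi$. This completes the proof of Eqs. (4) and (5).

We now show that the growing terms occur and can be fully spin polarized. Consider the polar geometry, with orbitals $a=d_{xz}+i\sigma d_{yz}$, $b=p_z$ and $c=s$. With $U=\cos q_x+\cos q_y-1$ and $\Delta\ge20t>0$, take

$$
\epsilon_a=-\Delta+t\cos k,\qquad \epsilon_b=-t\cos k-tU,\qquad \epsilon_c=\Delta-3t\cos k+tU. \tag{14}
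$$

The nonzero dipole elements are

$$
d^x_{ba}=\alpha_1,\quad d^z_{cb}=\alpha_2,\quad d^x_{ca}=i\alpha_3\sin k,\qquad d^y_{ba}=i\sigma d^x_{ba},\quad d^y_{ca}=i\sigma d^x_{ca},
$$

and their conjugates, with real nonzero $\alpha_i$. This bulk is symmetric under inversion and time reversal. Only the $d$ band feels the magnetic interface: $u_{a\uparrow}\ne u_{a\downarrow}$, and all other $u,u'$ vanish. We set $\omega=\Delta-2t\cos k_0$ with $0<k_0<\pi$. To simplify the check of (A), we take $z_0=\cos k_0$ irrational.

With $z_i=\cos k_i$, the only detunings that can vanish are of the form

$$
g_1=t(z_1+z_2+U-2z_0),\qquad g_2=t(3z_3-z_2-2U-2z_0),
$$

or their sum. Suppose that (A) fails. Then some nontrivial combination $\kappa_1g_1+\kappa_2g_2$ of vanishing detunings has zero gradient. After identifying any $k_i$ that are set equal, every variable $z_i$ or $U$ with nonzero coefficient must be at a critical value. All these values are integers. If no coefficient vanishes, no detuning can be zero, because $z_0$ is irrational. If one vanishes, then $\kappa_1:\kappa_2$ is rational, and irrationality forces $\kappa_1=-\kappa_2$. But $g_1-g_2$ has a vanishing coefficient only for $k_1=k_2=k_3$. It then equals $3tU$, and zero is not a critical value of $U$. Thus (A) holds.

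On the resonance surfaces, $k$ is critical only at the critical points of $U$, which are nondegenerate. The double-resonance curves are $U=0$, $k=\pm k_0$. The one at $+k_0$ is an echo ring, with

$$
\tau_1=2\tau_2=\frac1{3t\sin k_0},\qquad \tau_1v_a=-\frac13,\qquad J=6t^2\sin k_0\,|\nabla U| .
$$

On the other curve both $\tau_i$ change sign. Thus (B) holds. By Sard's theorem, (C) holds for almost every $\mu\in(-2t,-tz_0)$. The film is then metallic, and $\nu>0$.

Take a $p$-polarized field along $(e_x,0,e_z)$ with $e_xe_z\ne0$, and put $r_\sigma=e^{2i\phi_{a\sigma}(k_0)}$. For detection along $x$, Eq. (3) becomes

$$
F_m=-ie_xe_z\alpha_1\alpha_2\alpha_3\sin k_0\cdot\frac12\int_{-1}^1\operatorname{sgn}(\xi)\;r_\sigma^{\,n(\xi)}\,d\xi ,
$$

where $n(\xi)$ counts the even integers between $\xi$ and $\xi+2m/3$. The last factor, including the $\frac12$, equals $(1-r_\sigma)/3$ for $m=1,2$ and vanishes for $m=3$. It is multiplied by $r_\sigma$ when $m$ increases by 3. Detection along $y$ gives an extra factor $-i\sigma$. Summing Eq. (5), we obtain the parts even and odd in $\mathbf M$, with errors $O(\sqrt L\ln L)$:

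$$
\chi_{\rm even}=\chi_x=\chi_0L\sum_\sigma\frac{(1-r_\sigma)(\zeta+\zeta^2)}{1-r_\sigma\zeta^3}, \tag{15}
$$

$$
\chi_{\rm odd}=\chi_y=i\chi_0L\,\frac{(r_\uparrow-r_\downarrow)(\zeta+\zeta^2)(1-\zeta^3)}{(1-r_\uparrow\zeta^3)(1-r_\downarrow\zeta^3)} . \tag{16}
$$

Here

$$
\zeta=e^{2iLk_0-\eta L/(t\sin k_0)},\qquad \chi_0=\frac{i\nu\,e_xe_z\alpha_1\alpha_2\alpha_3}{18\pi t^2}\int d^2q\;\delta(U).
$$

Since $0<|\zeta|<1$ and $r_\uparrow\ne r_\downarrow$, the magnetic susceptibility is of order $L$ at fixed $\eta L$. It scales with the volume, although inversion and time reversal are broken at only one interface. The period is set by the photon energy and does not depend on the Fermi level. For $u_{a\uparrow}=0$ only one spin contributes to the leading term, and $\chi_{\rm odd}/\chi_{\rm even}\to i$.

The square-root law appears when the ring is warped. Add $6t\beta W$ to $\epsilon_c$, where $W=\cos q_x\cos q_y$ and $\beta\ne0$ is small. Conditions (A), (C) and the surface part of (B) persist. The curve becomes $U=-2\beta W$, $\cos k=z_0+\beta W$. On $U=0$ we have $W=\cos q_x(1-\cos q_x)$. This has four nondegenerate minima on the axes and four nondegenerate maxima on the diagonals, which persist for small $\beta$. There are thus eight isolated echo points, with two distinct periods given by $\cos k=z_0$ and $\cos k=z_0+\beta/4+O(\beta^2)$. Equivalent points contribute equally, and $F_1\propto|\tau_1v_a|(1-r_\sigma)$. Both periods therefore appear in $\chi_{\rm odd}$ with nonzero amplitudes proportional to $\sqrt L$.

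For comparison we turn to linear optics. The linear susceptibility has at most two vertices and one denominator, so the case $r=2$ never arises. Step (iv) now gives the bulk term instead of zero. The same proof yields

$$
\chi^{(1)}=L\,\chi^{(1)}_{\rm bulk}+O(\ln^3L). \tag{17}
$$

The bulk term does not depend on $\mathbf M$. All linear oscillations, and the whole linear magnetic response, are thus $O(\ln^3L)$. The enhanced sensitivity of NOLIMOKE found numerically in Ref. [5] becomes unbounded whenever the leading term of Eq. (4) or (5) has a part odd in $\mathbf M$. In SHG itself, the Fermi-surface oscillations and the single resonances at $\mathbf q=0$ lie in the remainder. So does any period doubling due to parity, since the leading terms contain only complete round trips $e^{2imLk}$.

These results concern independent electrons in a uniform field, with a common linewidth and total, specular, band-conserving reflection. They apply to films thinner than the optical penetration depth. We have not treated partial transmission into the substrate. Nor have we determined whether Cu or Au has echo points at the photon energies of Refs. [1–3], so we do not assign the periods measured there. That question can be decided from the bulk bands alone, by solving Eq. (1).

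In conclusion, we have obtained the leading thickness dependence of NOLIMOKE for a coherent overlayer, with exact matrix elements and all in-plane wave vectors. Electron-hole echoes at $\mathbf q\ne0$ give spin-polarized oscillations that grow as $\sqrt L$ or $L$ within the coherence length, with amplitudes fixed by the reflection phases. For this class of models, the contributions left open in Ref. [5] can therefore dominate the signal.

---

**References**

[1] H. A. Wierenga *et al.*, Phys. Rev. Lett. **74**, 1462 (1995).

[2] M. Straub, R. Vollmer, and J. Kirschner, Phys. Rev. Lett. **77**, 743 (1996).

[3] A. Kirilyuk, Th. Rasing, R. Mégy, and P. Beauvillain, Phys. Rev. Lett. **77**, 4608 (1996).

[4] P. van Gelderen, S. Crampin, Th. Rasing, and J. E. Inglesfield, Phys. Rev. B **54**, R2343 (1996).

[5] T. A. Luce, W. Hübner, and K. H. Bennemann, Phys. Rev. Lett. **77**, 2810 (1996); arXiv:cond-mat/9603039.

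[6] T. A. Luce, W. Hübner, A. Kirilyuk, Th. Rasing, and K. H. Bennemann, Phys. Rev. B **57**, 7377 (1998); see also the review arXiv:1001.0928.

[7] P. Bruno, Y. Suzuki, and C. Chappert, Phys. Rev. B **53**, 9214 (1996).

[8] A. Rodríguez Echarri, J. D. Cox, F. Iyikanat, and F. J. García de Abajo, Nanophotonics **10**, 4149 (2021); P. K. Jenke *et al.*, arXiv:2508.15417.

[9] A. Zaccone, arXiv:2609.14468.

[10] D. M. Edwards, J. Mathon, R. B. Muniz, and M. S. Phan, Phys. Rev. Lett. **67**, 493 (1991); P. Bruno, Phys. Rev. B **52**, 411 (1995).

[11] S. Coleman and R. E. Norton, Nuovo Cimento **38**, 438 (1965).

[12] A. V. Chubukov and D. M. Frenkel, arXiv:cond-mat/9503010; D. M. Basko, arXiv:0804.3304.

[13] E. Rosencher and Ph. Bois, Phys. Rev. B **44**, 11315 (1991); T. V. Joya, T. Kawakami, and M. Koshino, arXiv:2608.02384.

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 7.7. If a real smooth phase $S$ has a single critical point near the compact support of $w$, and it is nondegenerate, then
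$$\int w\,e^{i\lambda S}d^nx=(2\pi/\lambda)^{n/2}\,|\det S''|^{-1/2}\,e^{i\lambda S+i(\pi/4)\operatorname{sgn}S''}\,[\,w+O(1/\lambda)\,],$$
with the right side evaluated at that point and $\operatorname{sgn}$ denoting the signature. The error is bounded by finitely many derivatives of $w$, uniformly under small smooth changes of $S$.
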